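\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cohom}{H}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\hGm}{\widehat{\mathbb{G}}_m}
\newcommand{\hGa}{\widehat{\mathbb{G}}_a}

\title{Lifting Separable Isogenies of Commutative Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which separable isogenies of connected commutative algebraic groups in characteristic $p>0$ lift to characteristic $0$ together with their Chevalley decompositions. The only condition is that the part of the kernel lying in the unipotent radical $U$ be generated by $\dim U$ elements. When it holds, the lift can be chosen with semi-abelian generic fiber. In particular every separable isogeny with cyclic kernel lifts, as Sekiguchi and Suwa proved for the Artin--Schreier--Witt isogeny. We also unify Kummer theory and Artin--Schreier--Witt theory for an abelian group of exponent $p^n$ and rank $r$ by an isogeny of dimension $\max(n,r)$, which is the least possible.
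\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{lifting problem} for isogenies: is a given isogeny of commutative algebraic groups in characteristic $p$ the reduction of one in characteristic $0$? Finite commutative group schemes always lift \cite{OM}, and so do abelian varieties \cite{NO}. Galois covers of curves do not, although cyclic ones do \cite{OW,Pop}. Separable isogenies connect these questions, because geometric class field theory obtains all abelian covers from them \cite[Chapter VI]{Se}. This is why the problem was taken up by Oort, Sekiguchi and Suwa \cite{SO,SOS}.

Let $k$ be an algebraically closed field of characteristic $p$. Consider an exact sequence
\begin{equation}\label{eqnisogeny}
0\longrightarrow\Gamma\longrightarrow G\stackrel{\phi}{\longrightarrow}G'\longrightarrow0,
\end{equation}
where $G$ and $G'$ are smooth connected commutative groups over $k$ and $\Gamma$ is finite \'etale. The difficulty in lifting \eqref{eqnisogeny} comes from the unipotent radical $U$ of $G$. A unipotent group in characteristic $0$ has no torsion, so $U$ cannot stay unipotent if it meets $\Gamma$ nontrivially. The main known case is the isogeny $\wp=1-F$ of the group $W_n$ of Witt vectors of length $n$.

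\begin{theorem}[{\cite{SS}; see also \cite{MRT}}]\label{theoremSS}
Over $\mathbb{Z}_{(p)}[\zeta_{p^n}]$ there is an isogeny of smooth affine group schemes with kernel $\mathbb{Z}/p^n$ whose special fiber is $\wp\colon W_n\to W_n$ and whose generic fiber is an isogeny $\Gm^n\to\Gm^n$. Every $\mathbb{Z}/p^n$-torsor over a flat local algebra is a pullback of it.
\end{theorem}

The case $n=1$ is in \cite{Wa,SOS}. M\'ezard, Romagny and Tossici \cite{MRT} extended the construction to more general bases and to other models of $\mu_{p^n}$. Dang and Nguyen-Dang \cite{DN} gave a second proof by truncating Matsuda's exponentials \cite{Ma}. These works build isogenies with generically cyclic kernel between iterated extensions of one-dimensional groups. To our knowledge, no criterion was known for lifting a prescribed sequence \eqref{eqnisogeny}, even for cyclic $\Gamma$.

We give such a criterion. Let $R$ be a complete discrete valuation ring of characteristic $0$ with residue field $k$. A \emph{lift} of $G$ is a commutative $R$-group scheme with special fiber $G$ which is an extension of an abelian scheme by a smooth affine group scheme with connected fibers. For affine $G$, this is just a smooth affine commutative group scheme with connected fibers, as in Theorem~\ref{theoremSS}. A \emph{lift} of $\phi$ is a homomorphism between lifts of $G$ and $G'$ which reduces to $\phi$. The \emph{rank} of a finite abelian group is its least number of generators.

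\begin{theorem}\label{theoremmain}
For a separable isogeny \eqref{eqnisogeny}, the following are equivalent.
\begin{enumerate}
\item[(a)] The isogeny $\phi$ has a lift over some $R$.
\item[(b)] $\rank(\Gamma\cap U)\le\dim U$.
\item[(c)] Over a finite extension of $W(k)$, the isogeny $\phi$ has a lift which is finite \'etale with kernel $\Gamma$ and whose generic fiber is an isogeny of semi-abelian varieties (of split tori, if $G$ is affine).
\end{enumerate}
\end{theorem}

For instance, $x\mapsto x-x^{p^2}$ on $\Ga$ has no lift, but its product with the identity of $\Ga$ has one. The theorem and its proof have the following consequences.

\begin{corollary}\label{corcyclic}
\begin{enumerate}
\item[(a)] Every separable isogeny with cyclic kernel between smooth connected commutative groups over $k$ lifts to characteristic $0$.
\item[(b)] Every smooth connected commutative affine group over $k$ is the special fiber of a smooth affine group scheme over $W(k)$ whose generic fiber is a split torus.
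\end{enumerate}
\end{corollary}

Our second result concerns non-cyclic groups. Taking products in Theorem~\ref{theoremSS} gives a unified theory for $(\mathbb{Z}/p^n)^r$ in dimension $nr$. Far fewer dimensions suffice.

\begin{theorem}\label{theoremunified}
Let $\Gamma\ne0$ be a finite abelian group of exponent $p^n$ and rank $r$, and put $d=\max(n,r)$. Let $R$ be a discrete valuation ring of mixed characteristic $(0,p)$ which contains $\zeta_{p^n}$ and whose residue field is perfect with at least $p^r$ elements. There is an exact sequence
\begin{equation}\label{eqnunified}
0\longrightarrow\Gamma\longrightarrow\mathcal{G}\stackrel{\Phi}{\longrightarrow}\mathcal{G}'\longrightarrow0,
\end{equation}
where $\mathcal G$ and $\mathcal G'$ are smooth affine $R$-groups of relative dimension $d$, with the following properties.
\begin{enumerate}
\item[(a)] The generic fiber of $\Phi$ is an isogeny of split tori, and its special fiber is an isogeny of connected unipotent groups.
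\item[(b)] For every local $R$-algebra $B$, the boundary map is an isomorphism $\mathcal{G}'(B)/\Phi(\mathcal{G}(B))\cong\cohom^1(\spec B,\Gamma)$.
\end{enumerate}
Moreover, the constant group $\Gamma$ is not a closed subgroup of any smooth affine commutative $R$-group with connected fibers of dimension less than $d$.
\end{theorem}

For $r=n$, this deforms the Lang isogeny $1-F^n$ of $W_n$ to the $p^n$-th power map of $\Gm^n$ (Example~\ref{exampleLang}). For $r\ge n$, the number $d$ is the essential dimension of $\Gamma$ over the fraction field of $R$ \cite[Theorem 6.1]{BR}. In that case no versal family of $\Gamma$-torsors has fewer parameters, whether or not it comes from an isogeny.

\begin{remark}
Our definition of a lift keeps the affine part of $G$ affine, and the necessity of condition (b) in Theorem~\ref{theoremmain} depends on this (Remark~\ref{remarkelliptic}). We do not classify deformations in which the abelian part grows, and we do not determine the smallest ring in Theorem~\ref{theoremmain}(c).
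\end{remark}

The strategy for a unipotent $G$ of dimension $d$ is as follows. We first lift $G'$ to a group whose generic fiber is a \emph{vector group}. The \'etale cover $\phi$ then lifts to the $p$-adic completion, where it is in general not algebraic. The main step shows that every character of $\Gamma$ extends to a character of this formal cover. For $\phi=\wp$, these characters are the exponentials of Matsuda and Pulita \cite{Ma,Pu}, which link the Artin--Schreier--Witt and Kummer sequences. If $\rank\Gamma\le d$, then $d$ such characters map the cover injectively to $\Gm^d$, and we algebraize it as a model of that torus. Building a formal object and then algebraizing it is also the plan of \cite{SS,MRT,DN}, where the second step is done by truncating power series. We use dilatations instead, in the manner of Waterhouse and Weisfeiler \cite{WW}.

\subsection{Outline}
Section~\ref{secbackground} collects the results that we quote. In Section~\ref{secformal} we lift the target $G'$. Section~\ref{seccharacters} constructs the characters, and Section~\ref{secalgebraization} carries out the algebraization. Theorem~\ref{theoremmain} and Corollary~\ref{corcyclic} are proved in Section~\ref{seccriterion}, and Theorem~\ref{theoremunified} in Section~\ref{secunified}.

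\subsection{Notations}
Throughout, $R$ is a discrete valuation ring with uniformizer $\pi$, fraction field $K$ of characteristic $0$, and perfect residue field $k$ of characteristic $p$. It is complete unless we say otherwise. A \emph{finite extension} of $R$ is its integral closure in a finite extension of $K$. We put $R_i=R/\pi^{i+1}$ and write $R\langle x\rangle$ for the $\pi$-adic completion of $R[x]$. The valuation $\nu$ satisfies $\nu(p)=1$, and $\nu$ also denotes the Gauss valuation on $R\langle x\rangle$. We fix primitive roots of unity with $\zeta_{p^{m+1}}^p=\zeta_{p^m}$.

Groups and extensions are commutative, apart from one use of $\mathrm{GL}_N$. A \emph{formal group} is a compatible system of smooth group schemes of finite type over the rings $R_i$. A hat always denotes completion along the whole special fiber. Thus $\hGa=\Spf R\langle x\rangle$. A \emph{character} of a formal group is a homomorphism to $\hGm$.

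\section{Background}\label{secbackground}
We recall four tools: Lazard's theorems, the lifting of \'etale isogenies, dilatations, and Matsuda's exponential. The last is needed only in Section~\ref{secunified}.

\subsection{Lazard's theory}
For $n\ge2$, let $\epsilon_n=\ell$ if $n$ is a power of a prime $\ell$, and let $\epsilon_n=1$ otherwise. The polynomial
\[
C_n(x,y)=\big((x+y)^n-x^n-y^n\big)/\epsilon_n
\]
has coprime integer coefficients. We put $C_1=0$. Let $\Lambda$ be the ring which carries the universal $d$-dimensional commutative formal group law. It is generated by the coefficients of that law, and it is graded by giving degree $m-1$ to the coefficient of a monomial of degree $m\ge2$.

\begin{theorem}[{\cite{La1,La2}; see also \cite[\S\S4, 11]{Ha}}]\label{theoremLazard}
\begin{enumerate}
\item[(a)] Over any ring, a symmetric homogeneous polynomial $a(x,y)$ of degree $n\ge2$ with $a(x,y)+a(x+y,z)=a(y,z)+a(x,y+z)$ is a scalar multiple of $C_n$.
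\item[(b)] The ring $\Lambda$ is a polynomial ring over $\mathbb{Z}$ on homogeneous generators of positive degree, finitely many in each degree.
\end{enumerate}
\end{theorem}

\subsection{\'Etale isogenies}\label{secetale}
Let $\mathfrak{G}'$ be a formal group with special fiber $G'$, and let $\phi\colon G\to G'$ be an \'etale isogeny with constant kernel $\Gamma$. By the topological invariance of the \'etale site, $\phi$ lifts uniquely to a finite \'etale morphism $\mathfrak{G}\to\mathfrak{G}'$. For a formal scheme $\mathfrak X$ over $\mathfrak{G}'$, every $G'$-morphism $\mathfrak X_k\to G$ lifts uniquely to a $\mathfrak G'$-morphism $\mathfrak X\to\mathfrak G$. Hence the group law of $G$ lifts uniquely so that $\mathfrak{G}\to\mathfrak{G}'$ is a homomorphism. Its kernel is the constant group $\Gamma$, and the construction is functorial in $(\mathfrak G',\phi)$.

\subsection{Dilatations}\label{secdilatations}
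Here $R$ need not be complete. Let $\mathcal{E}$ be a smooth $R$-group of finite type, and let $H\subset\mathcal{E}_k$ be a smooth connected closed subgroup of codimension $c$. The \emph{dilatation} of $\mathcal{E}$ along $H$ is a smooth $R$-group $\mathcal{E}_1$ with an affine homomorphism $\mathcal{E}_1\to\mathcal{E}$ of finite type which is an isomorphism over $K$. A morphism from a flat $R$-scheme to $\mathcal{E}$ factors through $\mathcal{E}_1$ if and only if its special fiber factors through $H$, and the factorization is unique \cite[\S3.2]{BLR}.

Locally, $H$ is defined by $\pi,z_1,\dots,z_c$, where the $z_j$ are part of a system of \'etale coordinates, and $\mathcal{E}_1$ is obtained by adjoining the $z_j/\pi$. This description has three consequences. The universal property also holds for flat formal schemes mapping to $\widehat{\mathcal{E}}$. The special fiber of $\mathcal{E}_1$ is locally $H\times\mathbb{A}^c$ over $H$, so it is connected. Finally, $\Lie\mathcal{E}_1$ has colength $c$ in $\Lie\mathcal{E}$.

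\subsection{Matsuda's exponential}
Let $E(t)=\exp(\sum_{i\ge0}t^{p^i}/p^i)\in\mathbb{Z}_p[[t]]$ be the Artin--Hasse series. Put
\[
E_m(t)=\frac{E(\zeta_{p^m}t)}{E(t)}=\exp\Big(\sum_{i<m}(\zeta_{p^{m-i}}-1)\frac{t^{p^i}}{p^i}\Big)\in\mathbb{Z}_p[\zeta_{p^m}][[t]].
\]
For a Witt vector $x=(x_0,\dots,x_{m-1})$ with ghost components $w_i(x)$, set
\begin{equation}\label{eqnMatsuda}
\mathbf{E}_m(x)=\prod_{j<m}E_{m-j}(x_j)=\exp\Big(\sum_{i<m}(\zeta_{p^{m-i}}-1)\frac{w_i(x)}{p^i}\Big),
\end{equation}
as in \cite{Ma} and \cite[\S2.3]{DN}. This power series turns Witt addition into multiplication. The next theorem is due to Matsuda for odd $p$ and to Pulita in general.

\begin{theorem}[{\cite{Ma,Pu}}]\label{theoremMatsuda}
The series $E_m(t)/E_m(t^p)$ has radius of convergence greater than $1$. In particular, it lies in $\mathbb{Z}_p[\zeta_{p^m}]\langle t\rangle$.
\end{theorem}

\section{Constructing the Formal Lift}\label{secformal}

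\subsection{Unipotent groups}
\begin{definition}
A group scheme is \emph{triangular} if it is an affine space $\mathbb{A}^d$ with origin $0$, and the $i$-th coordinate of its group law has the form
\[
x_i+y_i+c_i(x_1,\dots,x_{i-1},y_1,\dots,y_{i-1})
\]
for a polynomial $c_i$.
\end{definition}

Every smooth connected unipotent group over $k$ is triangular in suitable coordinates. Indeed, it is an iterated extension of copies of $\Ga$, and $\Ga$-torsors over affine schemes are trivial. Families of such groups are studied in \cite{WD}. We prove the lifting statement that we need.

\begin{proposition}\label{proptriangular}
Every triangular group over $k$ lifts to a triangular group over $R$.
\end{proposition}

\begin{proof}
Every monomial of $c_i$ has degree at least $2$. Give $x_i$ and $y_i$ weight $n_i$, where $0<n_1<\dots<n_d$ are integers chosen successively so that all monomials of $c_i$ have weight less than $n_i$.

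Give the coefficient of a monomial $M$ in the $i$-th coordinate of the universal law the weight $n_i-\mathrm{wt}(M)$. This defines a second grading of $\Lambda$, the one coming from the rescaling $x_i\mapsto t^{n_i}x_i$. Let $I\subset\Lambda$ be the ideal of positive degree. By Theorem~\ref{theoremLazard}(b), each degree of $I/I^2$ is a free $\mathbb{Z}$-module of finite rank, and hence so are its weight components. Lift a bihomogeneous basis of $I/I^2$ to bihomogeneous elements of $I$. These generate $\Lambda$, and they do so freely, by a comparison of ranks in each degree.

Let $f\colon\Lambda\to k$ classify the given law. It kills all coefficients of weight at most $0$. A nonempty product of total weight at most $0$ has a factor of weight at most $0$. Therefore $f$ kills all the free generators of weight at most $0$. Define $\tilde f\colon\Lambda\to R$ by sending these generators to $0$ and lifting the images of the others arbitrarily. By the same argument, $\tilde f$ kills all coefficients of weight at most $0$.

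So the $i$-th coordinate of the law defined by $\tilde f$ is $x_i+y_i$ plus monomials of weight less than $n_i$. There are finitely many such monomials, and they involve only variables of index less than $i$. The inverse is then polynomial too, by recursion on $i$. We obtain a triangular group over $R$ lifting the given one.
\end{proof}

\subsection{Extensions of abelian varieties}
The following is a standard deformation argument.

\begin{proposition}\label{propextension}
Let $\mathcal{A}$ be an abelian scheme and $\mathcal{L}$ a smooth affine group over $R$. Every extension of $\mathcal{A}_k$ by $\mathcal{L}_k$ lifts to an extension of $\widehat{\mathcal{A}}$ by $\widehat{\mathcal{L}}$.
\end{proposition}

\begin{proof}
Put $A=\mathcal{A}_k$ and $\mathfrak{l}=\Lie\mathcal{L}_k$. Let $\delta=m^*-p_1^*-p_2^*$, where $m$ is the addition of $\mathcal{A}$ and $p_1,p_2$ are the projections. Over $R_i$, every morphism from a power of $\mathcal{A}$ to $\mathcal{L}$ is constant. Hence an extension of $\mathcal{A}$ by $\mathcal{L}$ over $R_i$ is the same as an $\mathcal{L}$-torsor $P$ on $\mathcal{A}$, trivialized along the origin, such that $\delta P$ is trivial (cf.\ \cite[Chapter VII, \S3]{Se}). It suffices to lift such a $P$ from $R_i$ to $R_{i+1}$.

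For $X$ a power of $\mathcal{A}$, write $X_i=X\otimes R_i$. Since $\mathcal{L}$ is smooth, we have a functorial exact sequence in \'etale cohomology
\[
0\to\cohom^1(X_0,\mathcal{O})\otimes\mathfrak{l}\to\cohom^1(X_{i+1},\mathcal{L})\to\cohom^1(X_i,\mathcal{L})\to\cohom^2(X_0,\mathcal{O})\otimes\mathfrak{l}.
\]
It is exact on the left because $\mathcal{L}(R_{i+1})\to\mathcal{L}(R_i)$ is surjective.

The obstruction to lifting $P$ is killed by $\delta$. We have $\cohom^2(A,\mathcal{O})=\bigwedge^2\cohom^1(A,\mathcal{O})$ and $\delta(a\wedge b)=a\otimes b-b\otimes a$ \cite[Chapter VII, \S4]{Se}. So $\delta$ is injective on $\cohom^2(A,\mathcal{O})$, and $P$ lifts to a torsor $\tilde P$. The trivialization along the origin lifts by smoothness. The class of $\delta\tilde P$ lies in $\cohom^1(A\times A,\mathcal{O})\otimes\mathfrak{l}$ and vanishes on $A\times0$ and $0\times A$. By the K\"unneth formula it is zero.
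\end{proof}

\section{Constructing the Characters}\label{seccharacters}
In this section, $\mathcal{V}$ is a triangular group of dimension $d$ over $R$. Our first aim is the following result.

\begin{proposition}\label{propsplit}
Every extension of $\widehat{\mathcal{V}}$ by $\hGm$ splits over a finite extension of $R$.
\end{proposition}

\subsection{The case $d=1$}
Here $\mathcal{V}=\Ga$. Line bundles on $\Spf R\langle x\rangle$ are trivial, so an extension is given by a symmetric multiplicative $2$-cocycle $c\in R\langle x,y\rangle^\times$ with $c(x,0)=1$. The units of $k[x,y]$ are constant, so $c\equiv1\pmod\pi$. For a unit $f\in R\langle x\rangle$, put
\[
\partial f=\frac{f(x+y)}{f(x)f(y)}.
\]
Extensions of $\Ga$ by $\Gm$ are described by means of Witt vectors in \cite{SS2}. We only need the next statement, which we prove directly.

\begin{lemma}\label{lemmacocycle}
Over a finite extension of $R$, we have $c=\partial f$ for some unit $f$.
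\end{lemma}

\begin{proof}
We may assume that $c\neq1$. Let $w=\nu(c-1)>0$.

\smallskip\noindent\emph{Step 1: the case $w>p/(p-1)$.}
The series $\log c$ is a symmetric additive cocycle of valuation $w$. By Theorem~\ref{theoremLazard}(a), $\log c=\sum_{n\ge2}a_nC_n$ with $\nu(a_n)\ge w$ and $a_n\to0$. The series $g=\sum a_nx^n/\epsilon_n$ has valuation at least $w-1>1/(p-1)$. So $f=\exp g$ is a unit of $R\langle x\rangle$, and $\partial f=c$.

\smallskip
Now assume $w\le p/(p-1)$, and put $w'=w+w/p$. We will find, over a finite extension, a unit $f$ with $f(0)=1$ and $\nu(c/\partial f-1)\ge w'$. This suffices, because finitely many repetitions bring us to Step 1. Our assumption gives
\begin{equation}\label{eqnbounds}
w'\le2w,\qquad w'\le w+1,\qquad 1+w/p\ge w.
\end{equation}
In the rest of the proof, $\equiv$ without a modulus means congruence modulo elements of valuation at least $w'$.

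\smallskip\noindent\emph{Step 2: reduction to degrees which are powers of $p$.}
Since $w'\le2w$, the series $c-1$ is a symmetric additive cocycle modulo valuation $w'$. By Theorem~\ref{theoremLazard}(a), it is congruent to a finite sum $\sum a_nC_n$ with $\nu(a_n)\ge w$. If $n$ is not a power of $p$, then $\epsilon_n$ is a unit and $\partial(1+a_nx^n/\epsilon_n)\equiv1+a_nC_n$. Dividing by these coboundaries and renaming the coefficients, we may assume that
\[
c\equiv1+\sum_{i=1}^Na_iC_{p^i},\qquad\nu(a_i)\ge w.
\]

\smallskip\noindent\emph{Step 3: the coboundary of a truncated exponential.}
Let $\tau(z)=\sum_{j<p}z^j/j!$. Let $q=p^i$ with $i\ge0$, and let $b$ satisfy $\nu(b)\ge w/p$. We claim that
\begin{equation}\label{eqntruncated}
\partial\big(\tau(bx^q)\big)\equiv1+b^pC_{pq}(x,y)+pb\,C_q(x,y).
\end{equation}
Put $z=bx^q$, $z'=by^q$ and $h=pb\,C_q(x,y)$, so that $b(x+y)^q=z+z'+h$. By \eqref{eqnbounds} we have $\nu(h)\ge w$. The quotient $\tau(z+z'+h)/\tau(z+z')$ differs from $1+h$ by a multiple of $bh$, so it is congruent to $1+h$.

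Next, $\tau(Z)=\exp(Z)(1-Z^p/p!+\cdots)$. Therefore, in $\mathbb{Z}_{(p)}[[Z,Z']]$,
\[
\frac{\tau(Z+Z')}{\tau(Z)\tau(Z')}=1-\frac{C_p(Z,Z')}{(p-1)!}+(\text{terms of degree}>p).
\]
We have $(p-1)!\equiv-1\pmod p$. We also have $C_p(x^q,y^q)\equiv C_{pq}(x,y)\pmod p$, because $(x+y)^{pq}\equiv(x^q+y^q)^p\pmod{p^2}$. Both $b^{p+1}$ and $pb^p$ have valuation at least $w'$. Hence
\[
\frac{\tau(z+z')}{\tau(z)\tau(z')}\equiv1+b^pC_{pq}(x,y).
\]
Multiplying the two congruences gives \eqref{eqntruncated}.

\smallskip\noindent\emph{Step 4: solving for the coefficients.}
Put $b_N=0$. In a finite extension of $R$, choose $b_{N-1},\dots,b_0$ successively so that
\[
b_{i-1}^p=a_i-pb_i\qquad(1\le i\le N).
\]
By \eqref{eqnbounds} and descending induction, $\nu(b_i)\ge w/p$ for all $i$. Set $f=\prod_{i=0}^{N-1}\tau(b_ix^{p^i})$. Then \eqref{eqntruncated} gives
\[
\partial f\equiv1+\sum_{i=1}^N(b_{i-1}^p+pb_i)C_{p^i}\equiv c,
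\]
as required.
\end{proof}

\subsection{Inductive step}
\begin{proof}[Proof of Proposition~\ref{propsplit}]
Forgetting the last coordinate gives an exact sequence $0\to\Ga\to\mathcal{V}\to\mathcal{V}'\to0$, where $\mathcal{V}'$ is triangular of dimension $d-1$. Let $\mathfrak{E}$ be an extension of $\widehat{\mathcal{V}}$ by $\hGm$. By Lemma~\ref{lemmacocycle}, after a finite extension of $R$ the inclusion of $\hGa$ lifts to a homomorphism $s\colon\hGa\to\mathfrak{E}$. The quotient $\mathfrak{E}/s(\hGa)$, formed over each $R_i$, is an extension of $\widehat{\mathcal{V}}'$ by $\hGm$ whose pullback to $\widehat{\mathcal{V}}$ is $\mathfrak{E}$. By induction, it splits over a further finite extension.
\end{proof}

\subsection{The map to the torus}
Let $\psi\colon\mathfrak{U}\to\widehat{\mathcal{V}}$ be a finite \'etale homomorphism of formal groups with constant kernel $\Delta$. Assume that the special fiber of $\mathfrak{U}$ is connected and unipotent.

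\begin{corollary}\label{corextend}
Every homomorphism $\chi\colon\Delta\to R^\times$ extends to a character of $\mathfrak{U}$ over a finite extension of $R$.
\end{corollary}

\begin{proof}
Push out $0\to\Delta\to\mathfrak{U}\to\widehat{\mathcal{V}}\to0$ along $\chi$. This gives an extension $\mathfrak{E}$ of $\widehat{\mathcal{V}}$ by $\hGm$. Over a finite extension, Proposition~\ref{propsplit} provides a retraction $\mathfrak{E}\to\hGm$. Its composite with $\mathfrak{U}\to\mathfrak{E}$ extends $\chi$.
\end{proof}

\begin{definition}
A homomorphism $e$ of formal groups is \emph{admissible} if $\Lie(e)\otimes K$ is an isomorphism and $e$ is injective on $R'$-points for every finite extension $R'$ of $R$.
\end{definition}

The next proposition needs no extension of $R$. It is the place where we use that $\mathcal V_K$ is a vector group.

\begin{proposition}\label{propadmissible}
Suppose that $e=(e_1,\dots,e_d)\colon\mathfrak{U}\to\hGm^d$ is a homomorphism which is injective on $\Delta$. Then there is an admissible homomorphism $\mathfrak{U}\to\hGm^d$ with the same restriction to $\Delta$.
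\end{proposition}

\begin{proof}
Since $K$ has characteristic $0$, there is an isomorphism $l=(l_1,\dots,l_d)\colon\mathcal{V}_K\to\mathbb{G}_{a,K}^d$. Rescale it so that $l_j\in p^2R[x_1,\dots,x_d]$. For $a\in R$, the function $\exp(a\,l_j\circ\psi)$ is then a character of $\mathfrak{U}$ which is trivial on $\Delta$.

As $\psi$ is \'etale, we can write $\Lie(e)=M\cdot\Lie(l\circ\psi)$ for a $d\times d$ matrix $M$ over $K$. Multiplying each $e_j$ by $\exp(a\,l_j\circ\psi)$ replaces $M$ by $M+a\cdot\mathrm{Id}$, which is invertible for all but finitely many $a$. So we may assume that $M$ is invertible. Then $\Lie(e)\otimes K$ is an isomorphism.

The special fiber of $\mathfrak{U}$ is an affine space. Hence $\mathfrak{U}=\Spf R\langle y_1,\dots,y_d\rangle$, with origin $y=0$, and $e_j\equiv1\pmod\pi$. Thus $\log e_j$ is an additive function in $R\langle y\rangle[1/p]$. In characteristic $0$, the Taylor series of an additive function at the origin is determined by its linear term. It follows that
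\[
\log e=M\cdot(l\circ\psi).
\]
Suppose that $g\in\mathfrak{U}(R')$ and $e(g)=1$. Then $l(\psi(g))=0$, so $\psi(g)=0$ and $g\in\Delta$. Since $e$ is injective on $\Delta$, we get $g=0$.
\end{proof}

\section{Algebraization of the Formal Lift}\label{secalgebraization}
Waterhouse and Weisfeiler factor a map between two models of the same affine group into dilatations \cite[Theorem 1.4]{WW}. We adapt this to a source which is only a formal group. In this section $R$ need not be complete, and formal groups are taken over its completion $\widehat R$.

\begin{proposition}\label{propalgebraization}
Let $\mathcal{E}$ be a smooth $R$-group of finite type and $\mathfrak{G}$ a formal group, both with connected special fiber. Let $e\colon\mathfrak{G}\to\widehat{\mathcal{E}}$ be admissible. Then there is a finite sequence of dilatations
\[
\mathcal{G}=\mathcal{E}_N\longrightarrow\dots\longrightarrow\mathcal{E}_1\longrightarrow\mathcal{E}_0=\mathcal{E},
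\]
each along a quotient of $\mathfrak{G}_k$, such that $e$ factors through an isomorphism $\mathfrak{G}\cong\widehat{\mathcal{G}}$.
\end{proposition}

\begin{proof}
We use induction on the length of the cokernel of $\Lie(e)$, which is finite. Let $H\subset\mathcal{E}_k$ be the image of $\mathfrak{G}_k$. It is a smooth connected closed subgroup, say of codimension $c$.

Suppose that $c>0$, and let $\mathcal{E}_1$ be the dilatation along $H$. By \S\ref{secdilatations}, $e$ factors uniquely through a morphism $e_1\colon\mathfrak{G}\to\widehat{\mathcal{E}}_1$. By uniqueness, $e_1$ is a homomorphism. It is admissible because $e$ is. The special fiber of $\mathcal{E}_1$ is connected, and the length of the cokernel has dropped by $c$. So the induction hypothesis applies.

Suppose that $c=0$. Then $e_k$ is a surjective homomorphism of smooth groups of the same dimension, so it is finite and flat. By the fiberwise criterion of flatness, $e$ is finite and flat over every $R_i$. Its kernel is therefore a finite flat group scheme $\mathcal{N}$ over $\widehat R$. The generic fiber of $\mathcal{N}$ is \'etale, as we are in characteristic $0$. Each of its geometric points extends to a point of $\mathcal{N}(R')\subset\mathfrak{G}(R')$ for a finite extension $R'$ of $\widehat R$, and so is trivial by admissibility. Thus $\mathcal{N}$ has order $1$, and $e$ is an isomorphism.
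\end{proof}

\section{The Lifting Criterion}\label{seccriterion}
In this section $k$ is algebraically closed. Let $L=T\times U$ be the largest smooth connected affine subgroup of $G$, where $T$ is a torus, and let $A=G/L$. Put $t=\dim T$ and $d=\dim U$. Define $L'=T'\times U'$ and $A'$ in the same way for $G'$.

We have $\phi(L)\subset L'$, and $\phi^{-1}(L')$ is smooth and affine. Hence $\phi(L)=L'$ and $\phi^{-1}(L')=L+\Gamma$. It follows that $\phi$ induces \'etale isogenies $T\to T'$, $U\to U'$ and $A\to A'$. Let $\Delta=\Gamma\cap U$, a $p$-group. The implication (c)$\Rightarrow$(a) of Theorem~\ref{theoremmain} is trivial, and we prove the other two.

\subsection{Sufficiency}
\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(c)}]
We start with $R=W(k)$ and replace it by finite extensions as needed.

\smallskip\noindent\emph{Step 1: the formal lift.}
By \cite{NO}, $A'$ lifts to a projective abelian scheme $\mathcal{A}'$ over $R$. By Proposition~\ref{proptriangular}, $U'$ lifts to a triangular group $\mathcal{V}$. By Proposition~\ref{propextension}, $G'$ lifts to an extension $\mathfrak{G}'$ of $\widehat{\mathcal{A}}'$ by $\hGm^t\times\widehat{\mathcal{V}}$.

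Apply \S\ref{secetale} to the isogenies $L\to L'$, $G\to G'$ and $A\to A'$. The lift of $T\to T'$ is the completion of the corresponding isogeny of split tori. The lift of $A\to A'$ is the completion of an \'etale isogeny $\mathcal{A}\to\mathcal{A}'$ of projective abelian schemes, by Grothendieck's existence theorem. Let $\mathfrak{U}\to\widehat{\mathcal{V}}$ be the lift of $U\to U'$. Functoriality gives a complex
\begin{equation}\label{eqnformal}
0\longrightarrow\hGm^t\times\mathfrak{U}\longrightarrow\mathfrak{G}\longrightarrow\widehat{\mathcal{A}}\longrightarrow0.
\end{equation}
It is exact, because its terms are smooth and its special fiber is exact. The kernel of $\mathfrak{G}\to\mathfrak{G}'$ is the constant group $\Gamma$. It maps onto the constant kernel of $\mathcal{A}\to\mathcal{A}'$.

\smallskip\noindent\emph{Step 2: the map to a semi-abelian scheme.}
Since $\rank\Delta\le d$, we may assume that there is an injective homomorphism $\Delta\to(R^\times)^d$. Corollary~\ref{corextend} extends it to $\mathfrak{U}$. Proposition~\ref{propadmissible} then gives an admissible homomorphism $e\colon\mathfrak{U}\to\hGm^d$.

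Push out \eqref{eqnformal} along $\mathrm{id}\times e$ to get an extension of $\widehat{\mathcal{A}}$ by $\hGm^{t+d}$. Extensions of an abelian scheme by $\Gm$ have no nontrivial automorphisms and are classified by the points of the dual abelian scheme \cite[\S18]{Oo}. Since $\mathcal{A}^\vee(R)=\varprojlim\mathcal{A}^\vee(R_i)$, our pushout is the completion of an extension $\mathcal{E}$ of $\mathcal{A}$ by $\Gm^{t+d}$. The map $\mathfrak{G}\to\widehat{\mathcal{E}}$ induces the identity on $\widehat{\mathcal{A}}$ and $\mathrm{id}\times e$ on the kernels. It is therefore admissible.

\smallskip\noindent\emph{Step 3: the algebraic lift.}
Proposition~\ref{propalgebraization} gives a smooth group $\mathcal{G}$, affine and of finite type over $\mathcal{E}$, with $\mathcal{G}_K=\mathcal{E}_K$ and $\widehat{\mathcal{G}}=\mathfrak{G}$. The affine homomorphism $\mathcal{G}\to\mathcal{A}$ has fibers $\mathcal{E}_K\to\mathcal{A}_K$ and $G\to A$. So it is smooth and surjective, and its kernel $\mathcal{L}$ is smooth and affine with fibers $\mathbb{G}_{m,K}^{t+d}$ and $L$. Thus $\mathcal{G}$ is a lift of $G$.

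The group $\Gamma\subset\mathfrak{G}(R)=\mathcal{G}(R)$ injects into $G(k)$, so it is a closed constant subgroup of $\mathcal{G}$. As $\mathcal{G}$ is quasi-projective, the quotient $\mathcal{G}'=\mathcal{G}/\Gamma$ exists. The map $\mathcal{G}\to\mathcal{G}'$ is finite \'etale with special fiber $\phi$. By the end of Step 1, $\mathcal{G}'$ is an extension of $\mathcal{A}'$ by $\mathcal{L}/(\Gamma\cap L)$, so it is a lift of $G'$. Both generic fibers are extensions of abelian varieties by split tori.
\end{proof}

\subsection{Necessity}
\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)}]
Let $\Phi\colon\mathcal{G}\to\mathcal{G}'$ be a lift of $\phi$, and let $\mathcal{L},\mathcal{L}'$ be the affine parts. Their special fibers are $L$ and $L'$. A homomorphism from $\mathcal{L}_K$ to an abelian variety is trivial, so $\Phi(\mathcal{L})\subset\mathcal{L}'$ by flatness. The map $\mathcal{L}\to\mathcal{L}'$ is \'etale along the special fiber. By Hensel's lemma, the $R$-points of its kernel map bijectively to $\Gamma\cap L$. In particular, $\Delta$ lifts to a subgroup of $\mathcal{L}(R)$.

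Homomorphisms from groups of multiplicative type to smooth groups lift along nilpotent thickenings of affine bases \cite[Exp.~IX, Th\'eor\`eme 3.6]{SGA3}. Since $\mu_p^t$ is finite and $R$ is complete, the inclusion $T[p]\subset L$ therefore lifts to a homomorphism $\mu_{p,R}^t\to\mathcal{L}$. It is a closed immersion by Nakayama's lemma.

The $\overline K$-points of this subgroup specialize to the origin, while no nonzero point of $\Delta$ does. So the $p$-torsion of $\mathcal{L}(\overline K)$ has rank at least $t+\rank\Delta$. But $\mathcal{L}_{\overline K}$ is the product of a torus and a vector group, of total dimension $t+d$. Hence $\rank\Delta\le d$.
\end{proof}

This proves Theorem~\ref{theoremmain}.

\begin{proof}[Proof of Corollary~\ref{corcyclic}]
If $\Gamma$ is cyclic, then $\Delta$ has rank at most $1$, and it is trivial when $U=0$. This gives (a). For (b), lift $U$ to a triangular group $\mathcal{V}$ over $W(k)$. Apply Proposition~\ref{propadmissible} with $\mathfrak{U}=\widehat{\mathcal{V}}$ and $e$ trivial, and then Proposition~\ref{propalgebraization}. Neither step extends the base. We get a smooth affine model of $\Gm^d$ with special fiber $U$, and we take its product with $\Gm^t$.
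\end{proof}

\begin{remark}
For a lift to split tori, it does not suffice that $R$ contain the roots of unity of order $|\Gamma|$. Take $G=W_2$, $\Gamma=pW_2(\mathbb{F}_p)$ and $R=W(k)[\zeta_p]$. Suppose that $\Gamma$ lifts to a smooth affine model $\mathcal{G}$ of $\Gm^2$ with special fiber $G$. Choose a character $e$ of $\mathcal{G}_K$ which is nontrivial on $\Gamma$. Since $\pi$ is prime in $\mathcal{O}(\mathcal{G})$ and $e(0)=1$, the function $e$ is a unit on $\mathcal{G}$. Hence $e=1+\pi f$, where $f$ is additive modulo $\pi$. As $\zeta_p-1$ is a uniformizer, the reduction of $f$ is nonzero on $\Gamma$. This is impossible, because additive functions vanish on $pW_2$.
\end{remark}

\begin{remark}\label{remarkelliptic}
Take an elliptic curve over $W(k)$ with supersingular reduction. Its nonzero $p$-torsion points have formal parameters of valuation $1/(p^2-1)$, and they are defined over the tame extension of degree $p^2-1$. Over that extension, dilate the curve along the origin. The new special fiber is $\Ga$, and the $p$-torsion $(\mathbb{Z}/p)^2$ injects into it. So condition (b) of Theorem~\ref{theoremmain} can fail for a deformation of an affine group to an abelian variety.
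\end{remark}

\section{The Unified Sequence}\label{secunified}
We now prove Theorem~\ref{theoremunified}. The only extension of $R$ in the unipotent case came from Corollary~\ref{corextend}, and we avoid it by using explicit characters. In this section $R$ is as in the theorem, so it need not be complete.

\subsection{The character of the Witt cover}
For $y=(y_0,\dots,y_{m-1})$, put $\sigma(y)=(y_0^p,\dots,y_{m-1}^p)$. Over $\mathbb{Z}_p[\zeta_{p^m}]$, let $\mathfrak{W}_m$ be the formal affine space with coordinates $y$, and define
\[
\wp\colon\mathfrak{W}_m\longrightarrow\widehat W_m,\qquad y\longmapsto y-\sigma(y),
\]
using Witt subtraction. This map is finite \'etale, since it is so on the special fiber. By \S\ref{secetale}, $\mathfrak{W}_m$ has a group law with origin $0$ for which $\wp$ is a homomorphism with kernel $\mathbb{Z}/p^m$. The following lemma restates, in the form we need, the comparison of \cite{Ma,Pu} between Artin--Schreier--Witt and Kummer classes.

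\begin{lemma}\label{lemmatheta}
There is a character $\theta_m$ of $\mathfrak{W}_m$ which is injective on $\ker\wp$.
\end{lemma}

\begin{proof}
Put $\theta_m(y)=\prod_{j<m}E_{m-j}(y_j)/E_{m-j}(y_j^p)$. By Theorem~\ref{theoremMatsuda}, this is a function on $\mathfrak{W}_m$. By \eqref{eqnMatsuda}, its Taylor series at the origin is $\mathbf{E}_m(\wp(y))$. The identity which says that $\theta_m$ is multiplicative can be checked on Taylor series, so $\theta_m$ is a character.

Let $\varpi=\zeta_{p^m}-1$. Modulo $\varpi^2$ we have
\[
E_m(t)\equiv1+\varpi\,\frac{tE'(t)}{E(t)}=1+\varpi\sum_{i\ge0}t^{p^i},
\]
and $E_{m-j}(t)\equiv1$ for $j\ge1$. Hence $\theta_m(y)\equiv1+\varpi y_0\pmod{\varpi^2}$. Let $\gamma$ be the generator of $\ker\wp$ which reduces to $(1,0,\dots,0)$. Then $\theta_m(\gamma)$ is a $p^m$-th root of unity with $\nu(\theta_m(\gamma)-1)=\nu(\varpi)$, so it is primitive.
\end{proof}

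\subsection{Construction and minimality}
Write $\Gamma=\bigoplus_{j=1}^r\mathbb{Z}/p^{n_j}$ with $1\le n_j\le n$. Choose $\lambda_1,\dots,\lambda_r\in R$ whose residues $\overline\lambda_j$ are linearly independent over $\mathbb{F}_p$. The group $\mathcal{V}=W_n\times\Ga^{d-n}$ is triangular. Let $h_j\colon\mathcal{V}\to W_{n_j}$ be the homomorphism which sends $(x,x')$ to the truncation of $[\lambda_j]x$, where $[\lambda_j]$ is the Teichm\"uller vector. Over $\widehat R$, put
\[
\mathfrak{U}=\big\{(v,y^{(1)},\dots,y^{(r)})\in\widehat{\mathcal{V}}\times\textstyle\prod_j\mathfrak{W}_{n_j}:\ \wp(y^{(j)})=h_j(v)\text{ for all }j\big\}.
\]
The projection $\mathfrak{U}\to\widehat{\mathcal{V}}$ is a finite \'etale homomorphism with kernel $\Gamma$.

On the special fiber, each $\mathbb{Z}/p$-quotient of this $\Gamma$-torsor has an equation $z-z^p=\overline\lambda x_0$. Here $\overline\lambda$ is a nontrivial $\mathbb{F}_p$-combination of the $\overline\lambda_j$, so it is nonzero and the quotient is geometrically connected. Every proper subgroup of $\Gamma$ lies in a subgroup of index $p$. Hence $\mathfrak{U}_k$ is geometrically connected. It is unipotent because it is isogenous to $\mathcal{V}_k$.

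Put $e_j=\theta_{n_j}(y^{(j)})$ for $j\le r$, and $e_j=1$ for $r<j\le d$. By Lemma~\ref{lemmatheta}, the homomorphism $(e_1,\dots,e_d)$ is injective on $\Gamma$. Propositions~\ref{propadmissible} and~\ref{propalgebraization} give dilatations
\begin{equation}\label{eqntower}
\mathcal{G}=\mathcal{E}_N\longrightarrow\dots\longrightarrow\mathcal{E}_0=\mathbb{G}_{m,R}^d
\end{equation}
with $\widehat{\mathcal{G}}=\mathfrak{U}$. The torus coordinates of the points of $\Gamma\subset\mathcal{G}(\widehat R)$ are $p^n$-th roots of unity. So these points lie in $\mathcal{G}(K)\cap\mathcal{G}(\widehat R)=\mathcal{G}(R)$. Taking $\mathcal{G}'=\mathcal{G}/\Gamma$ gives the sequence \eqref{eqnunified} with property (a).

For minimality, suppose that $\Gamma$ is a closed subgroup of a smooth affine $R$-group with connected fibers of dimension $d'$. On the geometric generic fiber, $\Gamma$ lies in a torus, so $r\le d'$. On the geometric special fiber, it lies in the unipotent radical, which is killed by $p^{d'}$, so $n\le d'$.

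\subsection{The universality}
\begin{lemma}\label{lemmavanishing}
If $B$ is a flat local $R$-algebra, then $\cohom^1(\spec B,\mathcal{G})=0$.
\end{lemma}

\begin{proof}
We show that $\cohom^1(\spec B,\mathcal{E}_i)=0$ for each group in \eqref{eqntower}. If $i=0$, or if $\pi$ is a unit in $B$, this is Hilbert's Theorem 90. So assume that $\pi$ is not a unit. Let $H_i$ be the center of the dilatation $\mathcal{E}_{i+1}\to\mathcal{E}_i$, put $Q_i=\mathcal{E}_{i,k}/H_i$, and let $\iota\colon\spec B/\pi\to\spec B$ be the closed immersion. By \S\ref{secdilatations} and smoothness, the sequence
\[
0\longrightarrow\mathcal{E}_{i+1}\longrightarrow\mathcal{E}_i\longrightarrow\iota_*Q_i\longrightarrow0
\]
is exact on the small \'etale site of $\spec B$. By induction, it suffices to show that $\mathcal{E}_i(B)\to Q_i(B/\pi)$ is surjective.

The group $H_i$ is a quotient of $\mathfrak{U}_k$, hence an iterated extension of copies of $\Ga$. So $\cohom^1(\spec B/\pi,H_i)=0$, and $\mathcal{E}_i(B/\pi)\to Q_i(B/\pi)$ is surjective.

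It remains to lift a point $\overline g\in\mathcal{E}_i(B/\pi)$ to $B$. The ring $\mathcal{O}(\mathcal{E}_i)$ is generated over $\mathcal{O}(\mathcal{E}_0)$ by finitely many elements $u_a=f_a/\pi^s$ with $f_a\in\mathcal{O}(\mathcal{E}_0)$. By smoothness, $\overline g$ lifts to $g\in\mathcal{E}_i(B/\pi^{s+1})$. Since $B$ is local, the image of $g$ in $\mathcal{E}_0$ lifts to a point $b\in(B^\times)^d$. Then
\[
f_a(b)\equiv\pi^su_a(g)\pmod{\pi^{s+1}}.
\]
As $B$ is flat, $f_a(b)/\pi^s$ lies in $B$ and reduces to $u_a(\overline g)$. Thus $b$ is a point of $\mathcal{E}_i(B)$ which lifts $\overline g$.
\end{proof}

Now let $B$ be any local $R$-algebra and $P$ a $\Gamma$-torsor over $B$. Embed $\Gamma$ in some $\mathrm{GL}_N$ over $R$ by the regular representation. Vector bundles on $\spec B$ are trivial, so $P$ is a pullback of $\mathrm{GL}_N\to\mathrm{GL}_N/\Gamma$. Hence $P$ comes from a torsor over a local ring of the smooth $R$-scheme $\mathrm{GL}_N/\Gamma$. By Lemma~\ref{lemmavanishing} and the long exact sequence of \eqref{eqnunified}, that torsor is a pullback of $\Phi$, and therefore so is $P$. The boundary map $\mathcal{G}'(B)\to\cohom^1(\spec B,\Gamma)$ is thus surjective, and its kernel is $\Phi(\mathcal{G}(B))$. This proves (b), and with it Theorem~\ref{theoremunified}. \qed

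\begin{example}\label{exampleLang}
Let $\Gamma=(\mathbb{Z}/p^n)^n$. Suppose that $\mathbb{F}_{p^n}\subset k$, and let the $\overline\lambda_j$ be a basis of $\mathbb{F}_{p^n}$. The formulas
\[
v=z-F^nz,\qquad y^{(j)}=\sum_{i<n}F^i([\overline\lambda_j]z)
\]
define a homomorphism $W_n\to\mathfrak{U}_k$. It is a map between connected \'etale covers of $W_n$ of the same degree $p^{n^2}$, so it is an isomorphism. Hence the special fiber of $\Phi$ is $1-F^n\colon W_n\to W_n$. Its generic fiber is the $p^n$-th power map of $\Gm^n$, since $\Gamma$ must be the whole $p^n$-torsion.

For $n\ge2$, this $\mathcal{G}$ is not an iterated extension of smooth models of $\Gm$ with connected fibers. So it is not one of the filtered group schemes of \cite{SS,MRT}. Otherwise it would have such a model as a quotient, and the map on special fibers would have connected kernel. That kernel would be $pW_n$, and the image of $\Gamma=W_n(\mathbb{F}_{p^n})$ in the special fiber would have rank $n$. But this image is a quotient of a finite subgroup of $K^\times$, so it is cyclic.
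\end{example}

\end{document}
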